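\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\id}{I}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hup}{H_{\alpha}^{\uparrow}}
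\newcommand{\hon}{p^{\mathrm{hon}}}
\newcommand{\hvN}{h_{\mathrm{vN}}}

\begin{document}

\title{Entropy accumulation against devices with memory:\\ exact rates and optimal attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-size security proofs for device-independent (DI) protocols use a chain rule to bound the R\'enyi entropy of the raw data. Wooltorton, Brown and Fawzi [arXiv:2605.29787] recently showed, with a two-round example, that such a chain rule cannot always match the value set by independent and identically distributed (i.i.d.) attacks. They proved an intermediate chain rule and left the true $n$-round rate open. We determine this rate. First, we find the optimal chain rule for an arbitrary channel acting on the device memory, with quantum side information and no Markov condition. We then give a single-round formula for the worst case R\'enyi entropy rate, at every order $\alpha>1$ and including testing, and attain it with an attack in which the devices use their past outputs to scramble their future inputs. The same attack gives the exact exponent of the soundness error under random hashing. Finally, we strengthen the two-round counterexample to a general separation. In every Bell-test protocol with public settings and deterministically computed raw data, and at every key rate between zero and the asymptotic rate, devices with memory achieve an exponentially larger soundness error than all i.i.d.~devices. No bound on the dimension is assumed.
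\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The length of the key produced by a quantum cryptographic protocol is governed by a conditional entropy. If $A^n$ is the raw data from $n$ rounds, $B^n$ is the public data and $E$ is the system of the adversary, Eve, then the error of randomness extraction is controlled by the optimized sandwiched R\'enyi entropy $\Hup(A^n|B^nE)$~\cite{Dup23}. Entropy accumulation theorems (EATs) bound this quantity by $n$ times a single-round expression, even when the devices are untrusted and carry a memory from one round to the next~\cite{DFR,MFSR,AHT}.

To judge the quality of such a bound one needs attacks, and the usual benchmark is the best i.i.d.~attack. For trusted devices without memory, chain rules for $\Hup$ meet this benchmark~\cite{FKRV,AT}. In the device-independent (DI) setting the known bounds meet it in the limit $\alpha\to1$, which settles the asymptotic key rate. At a fixed $\alpha>1$, which is the regime that decides how quickly the error decays, a gap remains.

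Wooltorton, Brown and Fawzi~\cite{WBF} studied this gap from both sides. They gave two classical channels for which the chain rule with the i.i.d.~value fails, and they raised the lower bound by introducing a partially optimized conditional entropy. Their example concerns two rounds and involves no Bell test. They asked whether a significant deficit can persist over $n$ rounds while the protocol rarely aborts, and whether i.i.d.~attacks are optimal at finite size for any DI protocol. Both problems are instances of the following one.

\vspace{0.2cm}
\noindent\textbf{Question:} \textit{What is the exact R\'enyi entropy rate of a protocol whose devices have memory, and which attacks attain it?}
\vspace{0.2cm}

In this work we answer this question for protocols with classical outputs. We begin with a single step, and compute the least entropy that a given channel can add (Theorem~\ref{thm:chain}). This extends the chain rule of~\cite{WBF} to all channels acting on the memory, and shows that it is optimal where it was previously known. An optimal step need not give an optimal bound when iterated, and we find that the iterated bound is indeed loose at large orders. Correcting for this gives a rate $r_\alpha$ (Theorem~\ref{thm:eat}). Our main result is that $r_\alpha$ is exact for every class of measurements, every convex acceptance test and every order (Theorem~\ref{thm:exact}). The attack that proves this also fixes the exponent of the soundness error (Theorem~\ref{thm:sound}). Lastly, we prove that for Bell tests with public settings this exponent is strictly smaller than the i.i.d.~one at every nontrivial key rate (Theorem~\ref{thm:sep}). For these protocols, the gap between entropy accumulation and the i.i.d.~benchmark is thus due to a real attack, and no proof technique can close it.

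Section~\ref{sec:setting} fixes the model and Section~\ref{sec:survey} reviews the closest earlier results. The optimal chain rule is stated in Section~\ref{sec:chain}. Section~\ref{sec:eat} contains the $n$-round results and an example, and Section~\ref{sec:disc} discusses their scope. Proofs are given in the appendices.

\section{Cryptographic setting}\label{sec:setting}

\subsection{Notation and definitions}

All systems are finite dimensional, $\mcD(A)$ is the set of states on $A$, and $\Delta(C)$ is the set of distributions on a classical register $C$. Logarithms are in base 2, $[x]_+=\max\{x,0\}$, and $\|X\|_p=(\tr|X|^p)^{1/p}$. Negative powers are taken on the support, and identity factors are often omitted.

It is convenient to label R\'enyi orders by a number $t\in[0,1)$. We write
\begin{equation*}
\alpha_t:=\frac{1}{1-t},\qquad\text{and}\qquad s:=\frac{\alpha-1}{\alpha}\quad\text{for the label of a given order }\alpha .
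\end{equation*}
For an operator $\rho_{AB}\geq0$, not necessarily normalized, let
\begin{equation}
Q_t(A|B)_\rho:=\inf_{\sigma\in\mcD(B),\ \sigma>0}\big\|\sigma_B^{-t/2}\rho_{AB}\,\sigma_B^{-t/2}\big\|_{\alpha_t}.
\end{equation}
Thus $Q_0(A|B)_\rho=\tr[\rho]$. For a state $\rho$ supported within the support of $\sigma$, the sandwiched R\'enyi divergence is $D_\alpha(\rho\|\sigma)=\frac1s\log\|\sigma^{-s/2}\rho\sigma^{-s/2}\|_\alpha$, and the two standard conditional entropies are
\begin{equation*}
\Hup(A|B)_\rho=-\frac1s\log Q_s(A|B)_\rho,\qquad H^\downarrow_\alpha(A|B)_\rho=-D_\alpha(\rho_{AB}\|\id_A\otimes\rho_B).
\end{equation*}

\subsection{Problem setup}

Each round produces a secret symbol $a\in\mcA$ and a public symbol $b\in\mcB$. A fixed function assigns them a score $c(a,b)\in\mcC$. All three alphabets are finite. A separately generated test register, as in~\cite{WBF}, is covered by making it part of $a$.

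\begin{definition}[Protocol]\label{def:protocol}
A protocol consists of a class $\mfM$ of POVMs $M=\{M_{ab}\}_{a\in\mcA,b\in\mcB}$, of arbitrary finite dimensions, and a compact convex set $\Delta_\Omega\subseteq\Delta(C)$. It accepts on the event $\Omega$ that the frequency distribution of the scores lies in $\Delta_\Omega$. We assume the following.
\begin{enumerate}[(P1)]
\item Any two members of $\mfM$ are restrictions of a third member $M$, i.e., each has the form $\{V^\dagger M_{ab}V\}$ for an isometry $V$.
\item Some $M\in\mfM$ and some input state produce a score distribution $\hon$ in the interior of $\Delta_\Omega$, relative to the hyperplane $\sum_cv(c)=1$.
\end{enumerate}
\end{definition}

\noindent Assumption (P1) lets the devices choose between allowed measurements using their memory. Assumption (P2) says that honest devices pass the test with some tolerance.

\begin{definition}[Attacks]\label{def:attack}
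An $n$-round attack consists of a state $\omega_{R_0E}$ and channels $\mcM_i:R_{i-1}\to A_iB_iR_i$, with $A_iB_i$ classical, such that $\tr_{R_i}\circ\mcM_i$ is an arbitrary channel followed by a measurement from $\mfM$. The attack is i.i.d.~if a fixed $M\in\mfM$ is applied to each of $n$ copies of a state $\omega_{R\tilde E}$, and Eve holds $\tilde E^n$.
\end{definition}

\noindent We denote the final state by $\rho_{A^nB^nE}$, its sub-normalized part on the event $\Omega$ by $\rho^\Omega$, and we set $p_\Omega=\tr[\rho^\Omega]$ and $\rho^{|\Omega}=\rho^\Omega/p_\Omega$.

The public symbol may depend on the state of the devices. In the most important special case it does not.

\begin{definition}[Projective protocol]\label{def:proj}
A protocol is projective if there is a distribution $p_B>0$ such that every $M\in\mfM$ has the form $M_{ab}=p_B(b)P_{a|b}$, where $\{P_{a|b}\}_a$ is a projective measurement for each $b$.
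\end{definition}

\noindent Consider a Bell test with any number of parties, settings and outcomes. Let $b$ contain the settings and the spot-checking flag, if there is one, and let $a$ be any function of the outcomes and of $b$. Taking $\mfM$ to consist of all local projective measurements gives a projective protocol, and (P1) follows by taking local direct sums. By Naimark's theorem, local POVMs give no further attacks, i.i.d.~or otherwise. As in the standard DI model~\cite{ADFRV,WBF}, the devices are isolated from each other during a round, and their memory may be processed jointly between rounds.

\section{Survey of existing bounds and attacks}\label{sec:survey}

\subsection{Lower bounds}

Let $\mcM:R\to A_2B_2$ be a channel. The chain rules relevant to us have the form
\begin{equation}\label{eq:template}
\Hup(A_1A_2|B_1B_2)_{\mcM(\omega)}\geq\Hup(A_1|B_1)_\omega+h,
\end{equation}
where $h$ depends on $\mcM$ but not on $\omega_{A_1B_1R}$. Under a Markov condition, the method of Dupuis, Fawzi and Renner~\cite{DFR} gives $h=\inf_{\omega'}H^\downarrow_\alpha(A_2|B_2\tilde E)_{\mcM(\omega')}$, where $\tilde E$ purifies the input; see~\cite[Section 3.2]{WBF}. When $B_2$ is classical and independent of the input,~\cite[Corollary 4.4]{WBF} improves this to
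\begin{equation}\label{eq:wbf}
h=\inf_{\omega'}\ \sup_{q\in\Delta(B_2)}-D_\alpha\big(\mcM(\omega')\,\big\|\,\id_{A_2}\otimes q_{B_2}\otimes\omega'_{\tilde E}\big),
\end{equation}
which we have written using~\cite[Lemma 4.2]{WBF}. For trivial $B_2$, chain rules of this type follow from the theory of completely bounded norms~\cite{DJKR,FKRV}.

Testing is incorporated by weighting each outcome according to its score. This technique originates in quantum probability estimation~\cite{ZFK} and in the $f$-weighted entropies of Van Himbeeck and Brown, and was developed into the R\'enyi EAT by Arqand, Hahn and Tan~\cite{AHT}. We use it unchanged. Sandfuchs and Renner~\cite{SR} recently removed the Markov condition by adding a step that discards most rounds. Here we ask for the exact rate of the protocol as given.

\subsection{Attacks}

First-order tightness of these bounds follows from i.i.d.~attacks~\cite{DFR}; see~\cite{PB} for probability estimation. Sandfuchs and Wolf~\cite{SW} found a memory attack that beats all i.i.d.~attacks on a protocol with random post-selection. It leaks earlier outcomes through announcements that the devices can influence, a route that is closed in a projective protocol. For independently drawn announcements, the closest result is the two-round example of~\cite[Section 4.1]{WBF}. We are not aware of an earlier attack that matches the R\'enyi EAT at a fixed order in cases where it lies below the i.i.d.~value.

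\section{The optimal chain rule}\label{sec:chain}

Expression \eqref{eq:wbf} suggests the following quantity, which is defined for every tripartite state.

\begin{definition}
For $\rho\in\mcD(ABF)$ and $\alpha\in(1,\infty)$, let
\begin{equation*}
H^{\otimes}_\alpha(A|B;F)_\rho:=\sup_{q\in\mcD(B)}-D_\alpha(\rho_{ABF}\|\id_A\otimes q_B\otimes\rho_F).
\end{equation*}
\end{definition}

\noindent If $B$ is classical and independent of $F$, this is the partially optimized entropy of~\cite{WBF}. Its von Neumann analogue is $H(A|BF)-I(B:F)$, so it includes a penalty for whatever $B$ reveals about $F$.

\begin{theorem}[Optimal chain rule]\label{thm:chain}
Let $\mcM:R\to A_2B_2$ be any quantum channel and $\alpha\in(1,\infty)$. Then
\begin{equation*}
\inf_{\omega}\Big(\Hup(A_1A_2|B_1B_2)_{\mcM(\omega)}-\Hup(A_1|B_1)_\omega\Big)=\inf_{\omega'}H^\otimes_\alpha(A_2|B_2;\tilde E)_{\mcM(\omega')}.
\end{equation*}
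On the left, the infimum ranges over all systems $A_1,B_1$ and states $\omega_{A_1B_1R}$, and it is unchanged if $A_1$ is required to be classical. On the right, it ranges over pure states $\omega'_{R\tilde E}$ with $\tilde E\cong R$.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:chain}. The inequality ``$\geq$'' removes both hypotheses of~\cite[Corollary 4.4]{WBF}, and the inequality ``$\leq$'' shows that no larger constant is possible in \eqref{eq:template} for any channel. The extremal state is obtained by rotating Eve's purification with a unitary determined by $A_1$. This is the one-step version of the attack below.

\section{Application to entropy accumulation}\label{sec:eat}

\subsection{The exact R\'enyi rate}

Fix a protocol. For $f\in\mbR^{\mcC}$ write $M^f_{ab}=2^{f(c(a,b))}M_{ab}$ and $f_\Omega=\min_{v\in\Delta_\Omega}f\cdot v$. For $t\in[0,1)$ define
\begin{equation}\label{eq:Lambda}
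\Lambda_t(M,f):=\max_{X\geq0,\ \|X\|_{\alpha_t}=1}\ \sum_b\Big(\sum_a\tr\Big[\big(X^{1/2}M^f_{ab}X^{1/2}\big)^{\alpha_t}\Big]\Big)^{1/\alpha_t},
\end{equation}
and $\Lambda_t(f):=\sup_{M\in\mfM}\Lambda_t(M,f)$. The single-round quantities that determine everything below are
\begin{equation}\label{eq:g}
g(t):=\sup_{f\in\mbR^\mcC}\big(f_\Omega-\log\Lambda_t(f)\big)\qquad\text{and}\qquad r_\alpha:=\frac1s\max_{0\leq t\leq s}g(t).
\end{equation}
The maximum exists by Lemma~\ref{lem:attain}.

\begin{theorem}[Entropy accumulation]\label{thm:eat}
For every protocol, every $\alpha\in(1,\infty)$, every $n$ and every attack with $p_\Omega>0$,
\begin{equation*}
\Hup(A^n|B^nE)_{\rho^{|\Omega}}\geq n\,r_\alpha-\frac{\alpha}{\alpha-1}\log\frac1{p_\Omega}.
\end{equation*}
\end{theorem}

\noindent When the public symbols are drawn independently, the rate obtained by optimizing the trade-off function in~\cite[Lemma C.4]{WBF} is $g(s)/s$; their trade-off function is our $f/s$. Theorem~\ref{thm:eat} is never weaker, is strictly stronger when $g$ peaks before $s$, and needs no independence. Our main result is that it cannot be improved further.

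\begin{theorem}[Exact rate]\label{thm:exact}
For every protocol, every $\alpha\in(1,\infty)$ and every $\epsilon\in(0,1)$,
\begin{equation*}
\lim_{n\to\infty}\frac1n\inf\Big\{\Hup(A^n|B^nE)_{\rho^{|\Omega}}\ :\ n\text{-round attacks with }p_\Omega\geq1-\epsilon\Big\}=r_\alpha .
\end{equation*}
\end{theorem}

\noindent Both theorems are proven in Appendix~\ref{app:eat}.

The attack divides the rounds into blocks. For each block, the devices share a maximally entangled state with Eve. Before using their half, they rotate it by a unitary that depends on all earlier secret outputs. They send nothing to Eve and do not know the coming settings. However, different output histories give different rotations, and among exponentially many histories some leave the state unusually well aligned with the settings that are later drawn. Those histories receive a large weight, and they dominate a R\'enyi entropy of order above one. The supply of histories is limited by the entropy already generated, and this limit is the origin of the maximum over $t$ in \eqref{eq:g}.

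Several ingredients have precedents elsewhere. Unitaries on type subspaces of an entangled state are used in entanglement-assisted coding~\cite{HDW}. A similar trade-off, in which past actions carry information about future states, appears in repeated games~\cite{GHN}. Our moment calculation on the tree of histories, and the transition in $t$, parallel the theory of directed polymers on trees~\cite{DS}.

\subsection{Example with a classical channel}\label{sec:example}

Consider the second channel of the counterexample in~\cite[Section 4.1]{WBF}, with no testing ($|\mcC|=1$). It reads a bit $r$ and draws a uniform public bit $b$. The output $a$ is a uniform bit if $r=b$, and is $0$ otherwise. Put $\chi(u)=\frac1u\log\frac{2}{1+2^{-u}}$, a strictly decreasing function. The i.i.d.~rate computed in~\cite{WBF} is $\chi(s)$. We show in Appendix~\ref{app:example} that $g(s)/s=\chi(\alpha-1)$ and
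\begin{equation}\label{eq:example}
r_\alpha=\begin{cases}\chi(\alpha-1)&\text{if }\alpha\leq\alpha^*,\\[2pt] \frac{\alpha}{\alpha-1}\,p^*&\text{if }\alpha\geq\alpha^*.\end{cases}
\end{equation}
Here $p^*\approx0.227$ is the root in $(0,\frac12)$ of $h_{\mathrm{bin}}(p)=1-p$, with $h_{\mathrm{bin}}$ the binary entropy, and $\alpha^*=1+\log\frac{1-p^*}{p^*}\approx2.77$. Table~\ref{tab:example} evaluates these formulas. The deficit caused by memory is linear in $n$ at every order. For $\alpha<2$, the exact rate equals the i.i.d.~rate at order $1/(2-\alpha)$. This change of order is familiar from the inequality $H^\downarrow_\alpha\geq H^\uparrow_{1/(2-\alpha)}$~\cite{TBH}, and the example shows that a general reduction to i.i.d.~attacks must pay it in full.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
&$\alpha=3/2$&$\alpha=2$&$\alpha\to\infty$\\
\midrule
Lower bound $g(s)/s$ of~\cite{WBF}&0.457&0.415&0\\
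Exact rate $r_\alpha$&0.457&0.415&0.227\\
Best i.i.d.~attack&0.471&0.457&0.415\\
\bottomrule
\end{tabular}
\caption{Entropy per round, in bits, for the channel of Section~\ref{sec:example}.}\label{tab:example}
\end{table}

\subsection{The exact soundness exponent}

A small R\'enyi entropy does not by itself imply that the final key is less secure, so we next treat the security parameter directly. Fix a key rate $\kappa>0$ and let $\ell=\lceil n\kappa\rceil$. On acceptance, the raw data is hashed by a public random function $\mathsf h:\mcA^n\to\{0,1\}^\ell$. We take $\mathsf h$ to be $j_n$-wise independent, meaning that its values at any $j_n$ distinct inputs are independent and uniform. Here $j_n\geq2$ may tend to infinity arbitrarily slowly. The soundness error of an attack is
\begin{equation*}
\varepsilon(\rho):=\frac12\,\mbE_{\mathsf h}\Big\|\rho^\Omega_{\mathsf h(A^n)B^nE}-\frac{\id}{2^\ell}\otimes\rho^\Omega_{B^nE}\Big\|_1 .
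\end{equation*}
Let $\varepsilon_n(\kappa)$ be its supremum over all attacks and $\varepsilon_n^{\mathrm{iid}}(\kappa)$ its supremum over i.i.d.~attacks.

\begin{theorem}[Soundness exponent]\label{thm:sound}
For every protocol and every $\kappa>0$,
\begin{equation*}
\lim_{n\to\infty}-\frac1n\log\varepsilon_n(\kappa)=\mathsf E(\kappa):=\max_{0\leq t\leq1/2}\big(g(t)-t\kappa\big).
\end{equation*}
\end{theorem}

\noindent For i.i.d.~sources, the exact trace-distance exponent of random hashing was recently established in~\cite{CGLQ,RC}. The state produced by our attack is far from i.i.d., so the proof in Appendix~\ref{app:sound} uses a one-shot argument.

\subsection{Separation from i.i.d.~attacks}

The asymptotic rate of a projective protocol is
\begin{equation*}
\hvN:=\inf\big\{H(A|B\tilde E)\ :\ M\in\mfM,\ \omega\in\mcD(R\tilde E),\ p_C\in\Delta_\Omega\big\},
\end{equation*}
where the entropy and the score distribution $p_C$ are those obtained by measuring $\omega$ with $M$.

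\begin{theorem}[Memory is strictly stronger]\label{thm:sep}
Consider a projective protocol with $\hvN>0$.
\begin{enumerate}[(i)]
\item For every $\kappa\in(0,\hvN)$ there is a $\delta>0$ such that $\varepsilon_n^{\mathrm{iid}}(\kappa)\leq2\cdot2^{-n(\mathsf E(\kappa)+\delta)}$ for all $n$. Consequently,
\begin{equation*}
\varepsilon_n(\kappa)\geq2^{\delta n-o(n)}\,\varepsilon^{\mathrm{iid}}_n(\kappa).
\end{equation*}
\item Suppose $s\,r_\alpha<\sup_{t<1}g(t)$, which holds for all $\alpha$ sufficiently close to 1. Then there is a $\delta>0$ such that, for all $n$, every i.i.d.~attack with $p_\Omega>0$ satisfies
\begin{equation*}
\Hup(A^n|B^nE)_{\rho^{|\Omega}}\geq n(r_\alpha+\delta)-\frac{\alpha}{\alpha-1}\log\frac1{p_\Omega}.
\end{equation*}
\end{enumerate}
\end{theorem}

\noindent For example, the theorem applies to the CHSH protocol, with or without spot-checking, when the raw data includes Alice's outcome and $\Delta_\Omega$ excludes the statistics of classical devices. In that case $\hvN>0$ by~\cite{PABGMS}.

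The proof, in Appendix~\ref{app:sep}, rests on a dimension-independent rigidity statement. An i.i.d.~attack can approach the optimal value $\Lambda_t(f)$ only if its state almost commutes with every measurement. Such a device is essentially predictable to Eve, and it passes the test too rarely to be optimal.

\section{Discussion}\label{sec:disc}

We have determined the optimal one-step chain rule, the R\'enyi entropy rate and the soundness exponent for devices with memory. This resolves the problem posed in~\cite[Section 6]{WBF}: the entropy can lie below the i.i.d.~value by an amount linear in $n$, with an arbitrarily small abort probability. For projective protocols it also answers~\cite[Question 1]{WBF} in the negative, for all sufficiently large $n$.

When the public symbols are drawn independently, $\mathsf E(\kappa)$ is the exponent obtained by combining the bound $g(s)/s$ with~\cite{Dup23} and optimizing the order. Our results do not lengthen the key in that case. They show that no analysis can improve this exponent while the device model and the hash family remain the same. Simplified bounds, such as those that drop the entropy of test rounds, can of course still be loose.

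Several problems remain. Our attack processes the memory of all devices jointly between rounds, and we do not know the rate for devices that can never communicate. Theorems~\ref{thm:sound} and~\ref{thm:sep}(i) concern highly independent hashing, and we make no claim about other extractors. Theorem~\ref{thm:sep} does not cover trusted noisy preprocessing or secret settings, although Theorems~\ref{thm:exact} and~\ref{thm:sound} do. Finally, our converses hold at fixed $\alpha$ or fixed $\kappa$, and their $o(n)$ terms are too coarse to describe the regime of constant soundness error.

\appendix

\section{Additional tools}\label{app:tools}

We use data processing for the sandwiched divergence~\cite{Bei,Tom}, H\"older's inequality for Schatten norms and quasi-norms, and the following matrix inequalities~\cite{Bha,McC}. For $X,Y\geq0$ and $r\in(0,1]$,
\begin{align}
\tr\big[(Y^{r/2}XY^{r/2})^{1/r}\big]&\leq\tr[YX^{1/r}]&&\text{(Araki--Lieb--Thirring)},\label{eq:ALT}\\
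\|X^r-Y^r\|_{1/r}&\leq\|X-Y\|_1^r&&\text{(Birman--Koplienko--Solomyak, Ando)},\label{eq:ando}\\
\big|\tr[X^r]-\tr[Y^r]\big|&\leq\|X-Y\|_r^r&&\text{(McCarthy, Rotfel'd)}.\label{eq:rot}
\end{align}

\begin{lemma}[Properties of $Q_t$]\label{lem:Q}
Let $0\leq t\leq s<1$.
\begin{enumerate}[(i)]
\item $Q_t(A|B)_\rho$ is homogeneous and non-decreasing in $\rho\geq0$, and submultiplicative under tensor products.
\item If $\rho=\sum_x\rho^x_{AB}\otimes\ketbra xx_F$, then $Q_t(A|BF)_\rho=\sum_xQ_t(A|B)_{\rho^x}$.
\item If $A$ is classical, then $Q_s(A|B)_\rho\leq Q_t(A|B)_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition, and part (ii) is the usual formula for conditioning on a classical register~\cite[Section 5.2]{Tom}.

For part (iii), let $u=s-t>0$ and $\rho=\sum_a\ketbra aa\otimes\rho_a$. Fix a state $\sigma>0$ and set $Y_a=\sigma^{-t/2}\rho_a\sigma^{-t/2}$. By homogeneity we may assume that $\eta=\sum_aY_a^{\alpha_t}$ has unit trace, and we must then show $Q_s\leq1$. Operator monotonicity gives $Y_a^{u\alpha_t}\leq\eta^u$, and hence $Y_a^{u\alpha_t/2}\eta^{-u}Y_a^{u\alpha_t/2}\leq\id$. As $1-u\alpha_t=\alpha_t/\alpha_s$, this implies $Y_a^{1/2}\eta^{-u}Y_a^{1/2}\leq Y_a^{\alpha_t/\alpha_s}$. The operators $Z_a=\eta^{-u/2}Y_a\eta^{-u/2}$ therefore satisfy $\sum_a\tr[Z_a^{\alpha_s}]\leq1$.

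Now $\rho_a=GZ_aG^\dagger$ with $G=\sigma^{t/2}\eta^{u/2}$, and $\|G\|_{2/s}\leq1$ by H\"older's inequality. Thus $\tau=(GG^\dagger)^{1/s}$ has trace at most one. For any $\delta>0$ there is a state $\sigma'>0$ with $\tau\leq(1+\delta)\sigma'$, and then $\|\sigma'^{-s/2}G\|_\infty^2\leq(1+\delta)^s$. Using $\sigma'$ in the definition gives $Q_s\leq(1+\delta)^s$.
\end{proof}

\section{Proofs for Section~\ref{sec:chain}: the chain rule}\label{app:chain}

To allow for testing later, we work with a completely positive map $\mcM:R\to AB$. For $t\in[0,1)$ and a state $\omega_{RF}$, let
\begin{equation}\label{eq:lam}
\lambda_t(\omega):=\inf_{q\in\mcD(B),\ q>0}\big\|(q_B\otimes\omega_F)^{-t/2}\mcM(\omega)(q_B\otimes\omega_F)^{-t/2}\big\|_{\alpha_t},
\end{equation}
and let $\Lambda_t(\mcM)$ be the supremum of $\lambda_t(\omega)$ over pure states with $F\cong R$. For a channel, $-\frac1s\log\Lambda_s(\mcM)$ is the right hand side of Theorem~\ref{thm:chain}. The change of state in the next proof is the one underlying~\cite[Lemma 3.1]{DFR}.

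\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{enumerate}[(i)]
\item $\Lambda_t(\mcM)$ is the supremum of $Q_t(FA|B)_{\mcM(Y)}/\|Y_F\|_{\alpha_t}$ over all systems $F$ and all nonzero $Y_{RF}\geq0$. It suffices to take $Y$ of rank one and $F\cong R$.
\item For every $\omega_{A_1B_1R}\geq0$, we have $Q_t(A_1A|B_1B)_{\mcM(\omega)}\leq\Lambda_t(\mcM)\,Q_t(A_1|B_1)_\omega$.
\item For $\mcM^f(X)=\sum_{ab}\tr[M^f_{ab}X]\ketbra{ab}{ab}$, we have $\Lambda_t(\mcM^f)=\Lambda_t(M,f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Normalize $\|Y_F\|_{\alpha_t}=1$, and set $\nu=Y_F^{\alpha_t}$ and $\omega=\nu^{t/2}Y\nu^{t/2}$. Then $\omega_F=\nu$, so $\omega$ is a state and $Y=\omega_F^{-t/2}\omega\,\omega_F^{-t/2}$. This is a rank-preserving bijection between normalized operators $Y$ and states $\omega$. Since $\mcM$ does not act on $F$, we have $Q_t(FA|B)_{\mcM(Y)}=\lambda_t(\omega)$. By data processing under the partial trace, $\lambda_t(\omega)$ does not decrease if $F$ is enlarged so that $\omega$ becomes pure. By isometric invariance, the purifying system can then be taken isomorphic to $R$.

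(ii) Fix a state $\sigma_{B_1}>0$, and let $F=A_1B_1$ and $Y=\sigma^{-t/2}\omega\sigma^{-t/2}$. Restricting to conditioning states of the form $\sigma_{B_1}\otimes q_B$ and applying (i) gives
\begin{equation*}
Q_t(A_1A|B_1B)_{\mcM(\omega)}\leq Q_t(FA|B)_{\mcM(Y)}\leq\Lambda_t(\mcM)\,\big\|\sigma^{-t/2}\omega_{A_1B_1}\sigma^{-t/2}\big\|_{\alpha_t}.
\end{equation*}
It remains to take the infimum over $\sigma$.

(iii) Let $Y$ have rank one and $Y_R=X$. Up to a unitary on $F$, we have $Y_F=X^T$ and $\tr_R[M^f_{ab}Y]=(X^{1/2}M^f_{ab}X^{1/2})^T$. By Lemma~\ref{lem:Q}(ii), $Q_t(FA|B)_{\mcM^f(Y)}$ is the objective function in \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The inequality ``$\geq$'' is Lemma~\ref{lem:chain}(ii). For the converse, take any state $Y_{RF}$, let $d=\dim F$, and let $W_1,\dots,W_{d^2}$ be the Heisenberg--Weyl unitaries on $F$. Set $B_1=F$ and
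\begin{equation*}
\omega_{A_1B_1R}=\frac1{d^2}\sum_j\ketbra jj_{A_1}\otimes W_jYW_j^\dagger .
\end{equation*}
Choosing $\sigma_{B_1}=\id/d$ gives $Q_s(A_1|B_1)_\omega\leq d^{-s}\|Y_F\|_\alpha$. The state $\mcM(\omega)$ is invariant under each $W_j$ combined with a suitable permutation of $A_1$. Averaging over these unitaries maps $\id_{A_1A_2}\otimes\sigma_{B_1B_2}$ to $\id_{A_1A_2}\otimes\id/d\otimes\sigma_{B_2}$. By data processing, conditioning states of the latter form are optimal, and so
\begin{equation*}
Q_s(A_1A_2|B_1B_2)_{\mcM(\omega)}=d^{-s}\,Q_s(FA_2|B_2)_{\mcM(Y)}.
\end{equation*}
Dividing the two expressions and optimizing over $Y$ using Lemma~\ref{lem:chain}(i) proves the theorem.
\end{proof}

\section{Proofs for Section~\ref{sec:eat}: exact rates}\label{app:eat}

\subsection{The lower bound}

Write $\Phi(t,f)=f_\Omega-\log\Lambda_t(f)$, so that $g(t)=\sup_f\Phi(t,f)$. Note that $\Lambda_t(f)\leq|\mcA||\mcB|2^{\max f}$ is finite.

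\begin{lemma}\label{lem:attain}
We have $g(0)=0$ and $g(t)\leq t\log|\mcA|$. For $s\in(0,1)$ and $\kappa\geq0$, the function $\Phi(t,f)-t\kappa$ attains its maximum on $[0,s]\times\mbR^\mcC$.
\end{lemma}
\begin{proof}
Let $M$ be the measurement in (P2), and let $X$ project onto a top eigenvector of $\sum_{ab}M^f_{ab}$. Comparing the $\ell_{\alpha_t}$ and $\ell_1$ norms in \eqref{eq:Lambda} gives
\begin{equation}\label{eq:hon}
\Lambda_t(f)\geq|\mcA|^{-t}\sum_c\hon(c)2^{f(c)}\geq|\mcA|^{-t}\,2^{f\cdot\hon}.
\end{equation}
By (P2), there is a $\delta_0>0$ such that $f_\Omega\leq f\cdot\hon-\delta_0(\max f-\min f)$ for all $f$. Hence
\begin{equation*}
\Phi(t,f)\leq t\log|\mcA|-\delta_0(\max f-\min f).
\end{equation*}
Together with $\Phi(0,0)=0$, this proves the first two statements. Since $\Phi$ is unchanged when a constant is added to $f$, it also restricts the maximization to a compact set. Finally, $\Lambda_t(f)$ is a supremum of continuous functions of $(t,f)$, so $\Phi$ is upper semicontinuous.
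\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eat}]
Let $\rho^f$ be obtained from $\rho$ by multiplying the component labeled $(a^n,b^n)$ by $\prod_i2^{f(c(a_i,b_i))}$. Then $\rho^\Omega\leq2^{-nf_\Omega}\rho^f$. After $R_i$ is traced out, the weighted round $i$ consists of a channel on the memory followed by a map $\mcM^f$ with $M\in\mfM$. The channel does not change the marginal on $A^{i-1}B^{i-1}E$. Applying Lemma~\ref{lem:chain}(ii) and (iii) once per round therefore gives $Q_t(A^n|B^nE)_{\rho^f}\leq\Lambda_t(f)^n$. Optimizing over $f$,
\begin{equation}\label{eq:direct}
Q_t(A^n|B^nE)_{\rho^\Omega}\leq2^{-ng(t)}\qquad\text{for all }t\in[0,1).
\end{equation}
Lemma~\ref{lem:Q}(iii) now yields $Q_s(A^n|B^nE)_{\rho^\Omega}\leq2^{-nsr_\alpha}$. Dividing by $p_\Omega$ and taking logarithms completes the proof.
\end{proof}

\subsection{Reduction to flat blocks}

The converse has three steps. We first turn the optimizers of \eqref{eq:Lambda} into strategies with flat spectra, then combine these to satisfy the test, and finally link many copies through the memory.

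\begin{definition}[Block]\label{def:block}
A block of length $m$ consists of measurements $M^{(1)},\dots,M^{(m)}\in\mfM$, an isometry $V$ from $\mathbb C^d$ into the tensor product of their input spaces, projectors $T_{\ba\bb}$ on $\mathbb C^d$ for $\ba\in\mcA^m$ and $\bb\in\mcB^m$ (not all zero), numbers $\mu,k>0$ and a distribution $v\in\Delta(C)$, such that
\begin{enumerate}[(i)]
\item $\rho_{\ba\bb}:=\frac1dV^\dagger\big(\bigotimes_iM^{(i)}_{a_ib_i}\big)V\geq\mu\,T_{\ba\bb}$;
\item $k_\bb:=\sum_\ba\tr[T_{\ba\bb}]\leq k$ for every $\bb$;
\item $T_{\ba\bb}=0$ unless the scores of $(\ba,\bb)$ have frequency distribution $v$.
\end{enumerate}
With $K=\sum_\bb k_\bb$, the parameters of the block are $(x,y,v)$, where
\begin{equation*}
x=\frac1m\log\frac kd\qquad\text{and}\qquad y=-\frac1m\log(\mu K).
\end{equation*}
\end{definition}

\noindent In the attack, $[x]_+$ will be the entropy per round on an event of probability about $2^{-ny}$. Since $\sum_{\ba\bb}\tr[\rho_{\ba\bb}]=1$, we have $y\geq0$. The tensor product of two blocks is a block, and its parameters are the averages of the two triples weighted by length. The closure $\mcK$ of the set of all parameter triples is therefore convex.

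\begin{lemma}[Flattening]\label{lem:flat}
For all $t\in[0,1)$ and $f\in\mbR^\mcC$,
\begin{equation*}
\inf_{(x,y,v)\in\mcK}(tx+y-f\cdot v)\leq-\log\Lambda_t(f).
\end{equation*}
\end{lemma}
\begin{proof}
Fix $M\in\mfM$ of dimension $D$, let $X$ be a maximizer in \eqref{eq:Lambda}, and abbreviate $\Lambda=\Lambda_t(M,f)$. Below, $\mathrm{poly}(m)$ denotes polynomials that may depend on $M$, $t$ and $f$. With $M^f_{\ba\bb}=\bigotimes_iM^f_{a_ib_i}$, consider
\begin{equation*}
N(Z)=\sum_\bb\Big\|\bigoplus_\ba(M^f_{\ba\bb})^{1/2}Z(M^f_{\ba\bb})^{1/2}\Big\|_{\alpha_t}.
\end{equation*}
This is a seminorm, and $N(X^{\otimes m})=\Lambda^m$ because $GG^\dagger$ and $G^\dagger G$ always have the same nonzero spectrum. The spectral decomposition $X^{\otimes m}=\sum_j\xi_j\Pi_j$ has at most $(m+1)^D$ terms, and each obeys $\xi_j(\tr\,\Pi_j)^{1-t}\leq1$. By the triangle inequality, one of the projectors, say $VV^\dagger$ of rank $d$, satisfies $N(VV^\dagger)\geq d^{1-t}\Lambda^m(m+1)^{-D}$. Writing $v_{\ba\bb}$ for the frequency distribution of the scores, this reads
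\begin{equation}\label{eq:flat1}
\sum_\bb\Big\|\bigoplus_\ba2^{mf\cdot v_{\ba\bb}}\rho_{\ba\bb}\Big\|_{\alpha_t}\geq\frac{d^{-t}\Lambda^m}{(m+1)^{D}}.
\end{equation}

All eigenvalues of the $\rho_{\ba\bb}$ lie in $[0,1]$. Those not exceeding $2^{-Jm}$ contribute at most $(2^{-J}|\mcA||\mcB|D\,2^{\max f})^m$ to the left hand side. The right hand side is at least $(\Lambda/(D2^D))^m$, so for a large enough integer $J$, independent of $m$, discarding them costs at most half of it. Group the remaining eigenvalues according to $v_{\ba\bb}$ and to the dyadic interval $(\mu,2\mu]$ that contains them. There are $\mathrm{poly}(m)$ groups. By the triangle inequality, the spectral projectors $T_{\ba\bb}$ of one group $(v,\mu)$ satisfy
\begin{equation}\label{eq:flat2}
2\mu\,2^{mf\cdot v}\sum_\bb k_\bb^{1-t}\geq\frac{d^{-t}\Lambda^m}{\mathrm{poly}(m)}.
\end{equation}

The nonzero $k_\bb$ lie between $1$ and $(|\mcA|D)^m$, and so fall into $O(m)$ dyadic intervals $(k/2,k]$. Keep the interval that contributes most to \eqref{eq:flat2}, and set $T_{\ba\bb}=0$ for all other $\bb$. The result is a block for which \eqref{eq:flat2} holds with a larger polynomial, and $\sum_\bb k_\bb^{1-t}\leq(k/2)^{-t}K$. Hence $\mu K\,2^{mf\cdot v}(d/k)^t\geq\Lambda^m/\mathrm{poly}(m)$, that is,
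\begin{equation*}
tx+y-f\cdot v\leq-\log\Lambda+O\Big(\frac{\log m}{m}\Big).
\end{equation*}
Let $m\to\infty$ and then optimize over $M$.
\end{proof}

\begin{lemma}[Choice of block]\label{lem:dual}
Let $s\in(0,1)$, $\kappa\geq0$ and $\delta>0$, and put $G=\max_{0\leq t\leq s}(g(t)-t\kappa)$. There is a block with $v$ in the interior of $\Delta_\Omega$ and $y+s[x-\kappa]_+<G+\delta$.
\end{lemma}
\begin{proof}
The triples $(x,y,v)$ with these two properties form a nonempty open convex subset $\mcO$ of the affine space $\mbR^2\times\{v:\sum_cv(c)=1\}$. Suppose no block has its parameters in $\mcO$. Then $\mcK\cap\mcO=\emptyset$, so there is a function $L(x,y,v)=tx+\lambda y-f\cdot v$, non-constant on this space, with
\begin{equation}\label{eq:separate}
\inf_\mcK L\geq\sup_\mcO L .
\end{equation}
One can move indefinitely within $\mcO$ along the $(x,y)$-directions $(0,-1)$, $(-1,0)$ and $(1,-s)$. As the supremum is finite, we must have $\lambda\geq0$ and $0\leq t\leq\lambda s$.

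If $\lambda=0$, then $t=0$, $f$ is not constant, and \eqref{eq:separate} says that $f\cdot v\leq f_\Omega$ on $\mcK$. However, Lemma~\ref{lem:flat} at $t=0$, the bound $y\geq0$ and \eqref{eq:hon} give $\sup_\mcK f\cdot v\geq\log\Lambda_0(f)\geq f\cdot\hon>f_\Omega$.

We may therefore take $\lambda=1$, so that $t\in[0,s]$. Considering points of $\mcO$ with $x=\kappa$, and using Lemma~\ref{lem:flat} again,
\begin{equation*}
-\log\Lambda_t(f)\geq\inf_\mcK L\geq\sup_\mcO L\geq t\kappa+G+\delta-f_\Omega .
\end{equation*}
This means $g(t)-t\kappa\geq G+\delta$, which contradicts the definition of $G$.
\end{proof}

\subsection{The scrambling attack}

\begin{lemma}[Scrambling]\label{lem:attack}
Fix a block with parameters $(x,y,v)$, where $v$ is in the interior of $\Delta_\Omega$. For all sufficiently large $n$ there are an $n$-round attack with $\log\dim E=O(n)$ and an operator $0\leq P_{A^nB^nE}\leq\id$, classical on $A^nB^n$, such that
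\begin{equation*}
\tr[P\rho^\Omega]\geq\tfrac12\,2^{-ny}\qquad\text{and}\qquad\big\|\tr_{A^n}[P]\big\|_\infty\leq2^{n[x]_++O(\log n)} .
\end{equation*}
\end{lemma}
\begin{proof}
Assume first that $n=Nm$, and write $a^n=(\ba_1,\dots,\ba_N)$ and $b^n=(\bb_1,\dots,\bb_N)$. Assign a unitary $U(\ba_1,\dots,\ba_{j-1})$ on $\mathbb C^d$ to every history, for $j=1,\dots,N$. The devices and Eve share $N$ maximally entangled states of dimension $d$. Before block $j$, the devices apply $U_j=U(\ba_1,\dots,\ba_{j-1})$ and then $V$ to their half of the $j$-th state. They measure the $m$ tensor factors in the next $m$ rounds and remember the outcomes. This is an attack in the sense of Definition~\ref{def:attack}. Eve's sub-normalized conditional states are
\begin{equation*}
\rho_{a^nb^n}=\bigotimes_j\big(U_j^\dagger\rho_{\ba_j\bb_j}U_j\big)^T\geq\mu^N\,T_{a^nb^n},\qquad\text{where}\quad T_{a^nb^n}:=\bigotimes_j\big(U_j^\dagger T_{\ba_j\bb_j}U_j\big)^T .
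\end{equation*}
Each $T_{a^nb^n}$ is a projector. Let $S_{b^n}=\sum_{a^n}T_{a^nb^n}$ and $S=\bigoplus_{b^n}S_{b^n}$, so that $\tr[S]=K^N$.

Now draw all the unitaries independently from the Haar measure. We expand $\tr[S^2]$ as a sum over $b^n$ and over pairs $(a^n,a'^n)$. The pairs with $a^n=a'^n$ contribute $K^N$. Suppose instead that the strings first differ in block $j$. They use the same unitaries in blocks $i\leq j$ and independent ones in blocks $i>j$. The expectation and the sum factorize over the blocks, with the following factors:
\begin{align*}
i<j:&\quad\sum_{\ba,\bb}\tr[T_{\ba\bb}]=K,\\
i=j:&\quad\sum_\bb\sum_{\ba\neq\ba'}\tr[T_{\ba\bb}T_{\ba'\bb}]\leq\sum_\bb k_\bb^2\leq kK,\\
i>j:&\quad\sum_\bb\sum_{\ba,\ba'}\frac{\tr[T_{\ba\bb}]\,\tr[T_{\ba'\bb}]}{d}\leq\frac kd\,K .
\end{align*}
Consequently,
\begin{equation*}
\mbE\,\tr[S^2]\leq K^N\Big(1+k\sum_{j=1}^N(k/d)^{N-j}\Big)\leq\frac L4\,K^N,\qquad L:=4(1+kN)\,2^{n[x]_+}.
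\end{equation*}
Fix unitaries for which $\tr[S^2]\leq LK^N/4$. From here on the attack is deterministic and may be known to everyone.

Let $\Pi=\bigoplus_{b^n}\Pi_{b^n}$ project onto the eigenvalues of $S$ that are at most $L$, and let $P$ have the components $P_{a^nb^n}=\Pi_{b^n}T_{a^nb^n}\Pi_{b^n}$. Then $0\leq P\leq\id$ and $\tr_{A^n}[P]=\Pi S\Pi\leq L\,\id$. For any two projectors, expanding $\tr[(T\Pi T-T)^2]\geq0$ gives $\tr[\Pi T\Pi T]\geq2\,\tr[\Pi T]-\tr[T]$. Summing this over $a^n$ and $b^n$,
\begin{equation*}
\tr[P\rho]\geq\mu^N\Big(\tr[S]-2\,\tr[S(\id-\Pi)]\Big)\geq\mu^N\Big(K^N-\frac{2\,\tr[S^2]}{L}\Big)\geq\frac12(\mu K)^N=\frac12\,2^{-ny}.
\end{equation*}
Every string on which $P$ is nonzero has score frequency $v$, so $\tr[P\rho^\Omega]=\tr[P\rho]$.

For general $n$, run the attack on $\lfloor n/m\rfloor$ blocks, play the remaining rounds honestly, and extend $P$ by the identity. This multiplies $\|\tr_{A^n}[P]\|_\infty$ by at most $|\mcA|^m$ and moves the frequencies by $O(m/n)$. Since $v$ is an interior point, they stay in $\Delta_\Omega$ for large $n$. The bound on $\tr[P\rho^\Omega]$ persists because $y\geq0$.
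\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:eat} shows that the lower limit is at least $r_\alpha$. For the upper limit, fix $\delta>0$, take the block given by Lemma~\ref{lem:dual} with $\kappa=0$, and apply Lemma~\ref{lem:attack}. Let $L=\|\tr_{A^n}[P]\|_\infty$. For any state $\sigma_{B^nE}>0$, inequality \eqref{eq:ALT} gives
\begin{equation*}
\big\|\sigma^{s/2}P\sigma^{s/2}\big\|_{1/s}^{1/s}\leq\tr[\sigma P^{1/s}]\leq\tr[\sigma P]\leq L .
\end{equation*}
By H\"older's inequality, $\tr[P\rho^\Omega]\leq L^s\|\sigma^{-s/2}\rho^\Omega\sigma^{-s/2}\|_\alpha$. Hence
\begin{equation}\label{eq:converse}
Q_s(A^n|B^nE)_{\rho^\Omega}\geq2^{-n(y+s[x]_+)-O(\log n)}\geq2^{-n(sr_\alpha+\delta)-O(\log n)}.
\end{equation}

To make the abort probability small, let the devices and Eve share a bit that selects this attack with probability $\epsilon/2$, and the honest i.i.d.~strategy otherwise. By (P1) the mixture is an attack. By (P2) and the law of large numbers, it has $p_\Omega\geq1-\epsilon$ for large $n$. By Lemma~\ref{lem:Q}(ii), it satisfies \eqref{eq:converse} up to the constant factor $\epsilon/2$. Normalizing $\rho^\Omega$ only increases $Q_s$, and thus
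\begin{equation*}
\Hup(A^n|B^nE)_{\rho^{|\Omega}}\leq n(r_\alpha+\delta/s)+O(\log n).
\end{equation*}
As $\delta$ was arbitrary, the theorem follows.
\end{proof}

\subsection{The soundness exponent}\label{app:sound}

Dupuis~\cite{Dup23} showed that for pairwise independent hashing of a state and $\alpha\in(1,2]$, the expected trace norm of the difference between the real and ideal outputs is at most $2^{2/\alpha-1}2^{s\ell}Q_s$. By homogeneity, and the trivial bound $\varepsilon(\rho)\leq p_\Omega$ at $t=0$,
\begin{equation}\label{eq:PA}
\varepsilon(\rho)\leq2^{t\ell}\,Q_t(A^n|B^nE)_{\rho^\Omega}\qquad\text{for all }t\in[0,\tfrac12].
\end{equation}
We need a bound in the other direction.

\begin{lemma}[One-shot converse for hashing]\label{lem:hash}
Let $0\leq P_{A^nB^nE}\leq\id$ be classical on $A^n$, with $\|\tr_{A^n}[P]\|_\infty\leq L$. Put $D=\dim(B^nE)$ and $\varsigma=\max\{1,\sqrt{2^{-\ell}L}\}$. If $\ell\geq1$ and $\mathsf h$ is $j$-wise independent for an even $j\geq2$, then
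\begin{equation*}
\varepsilon(\rho)\geq2^{\ell-1}\bigg(\frac{2^{-\ell-1}\,\tr[P\rho^\Omega]}{3j\,\varsigma\,(3D^2)^{1/j}}\bigg)^{j/(j-1)} .
\end{equation*}
\end{lemma}
\begin{proof}
In this proof $a$ ranges over $\mcA^n$, and $\rho_a$ and $P_a$ are the components of $\rho^\Omega$ and $P$ on $B^nE$. Fix an output $z$, and let $\xi_a=\mathbf 1[\mathsf h(a)=z]-2^{-\ell}$. These variables are centered and have variance $\theta\in[2^{-\ell-1},2^{-\ell}]$. Define $\Gamma_z=\sum_a\xi_a\rho_a$ and $Z=\sum_a\xi_aP_a$. Then $\|\Gamma_z\|_1\leq1$ and $2\varepsilon(\rho)=\sum_z\mbE\|\Gamma_z\|_1$. Pairwise independence gives $\mbE\,\tr[Z\Gamma_z]=\theta\,\tr[P\rho^\Omega]$.

Suppose for the moment that the $\xi_a$ are fully independent. The summands of $Z$ are centered, Hermitian and of norm at most one, and $\|\sum_a\mbE[\xi_a^2]P_a^2\|_\infty\leq\varsigma^2$. Under these conditions, the matrix Bernstein inequality~\cite[Theorem 1.4]{Tro} states that
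\begin{equation*}
\Pr\big[\|Z\|_\infty\geq u\big]\leq2D\exp\Big(-\frac{u^2/2}{\varsigma^2+u/3}\Big).
\end{equation*}
For $u=\varsigma w$ and $w\geq1$ this is at most $2De^{-w/3}$. Integrating the tail gives $\mbE\|Z\|_\infty^j\leq\varsigma^j(1+2D\,3^jj!)$, and therefore
\begin{equation*}
\mbE\,\tr[Z^j]\leq3D^2(3j\varsigma)^j .
\end{equation*}
The left hand side is the expectation of a polynomial of degree $j$ in the $\xi_a$. The bound thus also holds under $j$-wise independence. Since $\|Z\|_\infty^j\leq\tr[Z^j]$ and $\|\Gamma_z\|_1\leq1$, H\"older's inequality yields
\begin{equation*}
\theta\,\tr[P\rho^\Omega]\leq\mbE\big[\|Z\|_\infty\|\Gamma_z\|_1\big]\leq3j\,\varsigma\,(3D^2)^{1/j}\,\big(\mbE\|\Gamma_z\|_1\big)^{1-1/j}.
\end{equation*}
Rearranging and summing over $z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Equations \eqref{eq:direct} and \eqref{eq:PA} give $\varepsilon_n(\kappa)\leq2\cdot2^{-n\mathsf E(\kappa)}$. For the converse, fix $\delta>0$, take the block of Lemma~\ref{lem:dual} with $s=1/2$, and apply Lemma~\ref{lem:attack}. Then $\log D=O(n)$ and $\log\varsigma\leq\frac n2[x-\kappa]_++O(\log n)$. For each fixed even $j$, Lemma~\ref{lem:hash} applies once $j_n\geq j$, and shows that
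\begin{equation*}
\limsup_{n\to\infty}-\frac1n\log\varepsilon_n(\kappa)\leq-\kappa+\frac j{j-1}\Big(\kappa+y+\frac12[x-\kappa]_++O(1/j)\Big).
\end{equation*}
As $j\to\infty$, the right hand side tends to $y+\frac12[x-\kappa]_+<\mathsf E(\kappa)+\delta$.
\end{proof}

\subsection{Solving the example}\label{app:example}

In Section~\ref{sec:example}, all $M_{ab}$ are diagonal. By \eqref{eq:ALT}, $\tr[(X^{1/2}M_{ab}X^{1/2})^\alpha]\leq\tr[X^\alpha M_{ab}^\alpha]$, with equality for diagonal $X$. Writing $(u,1-u)$ for the diagonal of $X^\alpha$ and using concavity in $u$,
\begin{equation*}
\Lambda_s(M,0)=\max_{u\in[0,1]}\frac{(u2^{1-\alpha}+1-u)^{1/\alpha}+((1-u)2^{1-\alpha}+u)^{1/\alpha}}2=\Big(\frac{1+2^{1-\alpha}}2\Big)^{1/\alpha}.
\end{equation*}
Thus $g(s)=\psi(\alpha)/\alpha$ with $\psi(\alpha)=1-\log(1+2^{1-\alpha})$, which gives $g(s)/s=\chi(\alpha-1)$. The derivative of $\psi(\alpha)/\alpha$ has the sign of $\alpha\psi'-\psi$. In terms of $p=\psi'(\alpha)=1/(1+2^{\alpha-1})$, this equals $h_{\mathrm{bin}}(p)+p-1$, which is increasing on $(0,\frac12)$. Hence $g$ increases up to the order $\alpha^*$, where it takes the value $\psi'(\alpha^*)=p^*$, and decreases afterwards. This proves \eqref{eq:example}.

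\section{Proofs for Section~\ref{sec:eat}: separation from i.i.d.~attacks}\label{app:sep}

Throughout this appendix the protocol is projective.

\subsection{The asymptotic rate}

The following is the usual passage from R\'enyi to von Neumann entropies~\cite{DFR}, written in our notation.

\begin{lemma}\label{lem:vN}
We have $\liminf_{t\to0}g(t)/t\geq\hvN$.
\end{lemma}
\begin{proof}
By (P1), two single-round strategies can be mixed using a bit known to Eve. The set of achievable pairs $(p_C,H(A|B\tilde E))$ is therefore convex. It is disjoint from the open convex set $\mathrm{int}(\Delta_\Omega)\times(-\infty,\hvN)$, and by (P2) a separating functional must depend on the second coordinate. Hence there is an $f$ such that every strategy satisfies $H(A|B\tilde E)\geq\hvN+f\cdot p_C-f_\Omega$.

Let $d_c=\lceil2^{J-f(c)}\rceil$ and $f'(c)=-\log d_c$. Then $f'+J\to f$ as $J\to\infty$. Given $\delta>0$, we can thus fix $J$ so that every strategy satisfies
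\begin{equation*}
H(A|B\tilde E)-f'\cdot p_C\geq\hvN-f'_\Omega-\delta .
\end{equation*}
Append a register $D$ that is uniform on $d_c$ values when the score is $c$. The left hand side is then $H(AD|B\tilde E)$. Choose $q=p_B$ in \eqref{eq:lam}. Since the marginal on $B\tilde E$ is $p_B\otimes\omega_{\tilde E}$, and a uniform distribution on $d_c$ values has $\alpha_t$-norm $2^{tf'(c)}$, we obtain
\begin{equation*}
-\frac1t\log\Lambda_t(tf')\geq\inf_{M,\omega}H^\downarrow_{\alpha_t}(AD|B\tilde E)\geq\inf_{M,\omega}H(AD|B\tilde E)-O(t).
\end{equation*}
The last step is the continuity bound~\cite[Lemma B.9]{DFR}, whose constant depends only on $\dim(AD)$. It follows that $g(t)/t\geq\hvN-\delta-O(t)$.
\end{proof}

\subsection{Rigidity of near-optimal i.i.d.~attacks}

For a state $\nu>0$ and $p>0$, write $\|G\|_{p,\nu}=\|\nu^{1/2p}G\nu^{1/2p}\|_p$. For $p\geq1$ this is a norm. It is non-decreasing in $p$ by H\"older's inequality, and log-convex in $1/p$ by interpolation~\cite{Bei}. In particular, if $\|H\|_\infty\leq1$ and $1\leq p<\infty$, then
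\begin{equation}\label{eq:interp}
\|H\|_{p,\nu}\leq\|H\|_{2,\nu}^{\min\{1,2/p\}} .
\end{equation}
We first show that an operator whose weighted norms of orders $\beta<1$ and $1$ nearly agree is nearly constant.

\begin{claim}\label{claim:concave}
Let $\beta\in(0,1)$, $0\leq G\leq\id$ and $\gamma=\tr[\nu G]$. Then
\begin{equation*}
\gamma^\beta-\|G\|_{\beta,\nu}^\beta\geq\frac{\beta(1-\beta)}4\,\|G-\gamma\id\|_{2,\nu}^4 .
\end{equation*}
\end{claim}
\begin{proof}
We may assume $\gamma>0$. Let $H=G-\gamma\id$, $Y=\nu^{1/\beta}$, $D=Y^{1/2}HY^{1/2}$ and $Z_u=\gamma Y+uD$. Then $0<Z_u\leq Y$ for $u\in[0,1)$. The function $\phi(u)=\tr[Z_u^\beta]$ is continuous on $[0,1]$, with $\phi(0)=\gamma^\beta$, $\phi(1)=\|G\|^\beta_{\beta,\nu}$ and $\phi'(0)=\beta\gamma^{\beta-1}\tr[\nu H]=0$.

We use the representation $z^{\beta-1}=c_\beta\int_0^\infty r^{\beta-1}(z+r)^{-1}\mathrm dr$, where $c_\beta=\sin(\pi\beta)/\pi$. As $(Z_u+r)^{-1}\geq(Y+r)^{-1}$,
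\begin{align*}
-\phi''(u)&=\beta c_\beta\int_0^\infty r^{\beta-1}\,\tr\big[D(Z_u+r)^{-1}D(Z_u+r)^{-1}\big]\,\mathrm dr\\
&\geq\beta c_\beta\int_0^\infty r^{\beta-1}\,\tr\big[D(Y+r)^{-1}D(Y+r)^{-1}\big]\,\mathrm dr
=\beta\sum_{ij}|H_{ij}|^2\,Y_iY_j\frac{Y_j^{\beta-1}-Y_i^{\beta-1}}{Y_i-Y_j}.
\end{align*}
Here we work in an eigenbasis of $\nu$, and the quotient is read as a limit if $Y_i=Y_j$. For $z=Y_j/Y_i\leq1$, the coefficient of $|H_{ij}|^2$ in the sum is $\nu_j(1-z^{1-\beta})/(1-z)\geq(1-\beta)\nu_j$. Integrating twice gives
\begin{equation*}
\phi(0)-\phi(1)\geq\frac{\beta(1-\beta)}2\sum_{ij}|H_{ij}|^2\min\{\nu_i,\nu_j\}.
\end{equation*}
Finally, $\|H\|_{2,\nu}^2=\sum_{ij}|H_{ij}|^2\sqrt{\nu_i\nu_j}$ and $\sum_{ij}|H_{ij}|^2\max\{\nu_i,\nu_j\}\leq2\,\tr[\nu H^2]\leq2$. The Cauchy--Schwarz inequality thus gives $\|H\|_{2,\nu}^4\leq2\sum_{ij}|H_{ij}|^2\min\{\nu_i,\nu_j\}$, which completes the proof.
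\end{proof}

We also need the following fact. For a fixed $t\in(0,1)$ and sequences of states of arbitrary dimensions,
\begin{equation}\label{eq:close}
\tr[\omega^{1-t}\nu^t]\to1\quad\text{implies}\quad\|\omega-\nu\|_1\to0 .
\end{equation}
Indeed, $\tr[\omega^{1-t}\nu^t]$ is at most one and does not decrease under measurements~\cite[Chapter 4]{Tom}. The Helstrom measurement reduces the statement to binary distributions, where it follows by compactness.

By data processing, it suffices to consider i.i.d.~attacks in which $\tilde E$ purifies the state $\omega$ of the devices. For such a pair $(M,\omega)$ define
\begin{equation*}
q_{t,f}(M,\omega):=Q_t(A|B\tilde E)_{\mcM^f(\omega)} .
\end{equation*}
Lemma~\ref{lem:chain}(ii) with trivial $A_1$ shows that $q_{t,f}(M,\omega)\leq\Lambda_t(f)$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Fix $t\in(0,1)$ and $f$. Suppose that $q_{t,f}(M,\omega)\to\Lambda_t(f)$ along a sequence of pairs $(M,\omega)$. Then, along the same sequence,
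\begin{equation*}
\limsup\,q_{0,f'}(M,\omega)\leq\Lambda_{t'}(f')\qquad\text{for all }t'\in(0,1)\text{ and }f'\in\mbR^\mcC .
\end{equation*}
\end{lemma}
\begin{proof}
We suppress the index of the sequence. Let $\beta=1/(1+t)$, $w_{ab}=p_B(b)2^{f(c(a,b))}$ and $W_b=\sum_aw_{ab}P_{a|b}$. Let $\mcD_b$ be the set of states that commute with $P_{a|b}$ for all $a$.

\vspace{0.2cm}
\noindent\underline{Step 1: variational expressions.}
\vspace{0.2cm}

\noindent Since the $P_{a|b}$ are orthogonal projectors, the objective in \eqref{eq:Lambda} equals $\sum_b\|\sum_aw_{ab}P_{a|b}XP_{a|b}\|_{\alpha_t}$. For $\tau_b\in\mcD_b$, H\"older's inequality bounds it from below by $\sum_b\tr[XW_b\tau_b^t]$. Maximizing over $X$,
\begin{equation}\label{eq:D1}
\Big\|\sum_bW_b\tau_b^t\Big\|_{1/t}\leq\Lambda_t(f)\qquad\text{for all }\tau_b\in\mcD_b .
\end{equation}
Up to transposition, Eve's weighted conditional states are $w_{ab}\,\omega^{1/2}P_{a|b}\omega^{1/2}$. For a state $\sigma>0$,
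\begin{align*}
\Big\|\bigoplus_aw_{ab}\,\sigma^{-t/2}\omega^{1/2}P_{a|b}\omega^{1/2}\sigma^{-t/2}\Big\|_{\alpha_t}&=\Big\|\sum_aw_{ab}P_{a|b}\,\omega^{1/2}\sigma^{-t}\omega^{1/2}P_{a|b}\Big\|_{\alpha_t}\\
&=\max_{\tau\in\mcD_b}\tr\big[\sigma^{-t}\omega^{1/2}W_b^{1/2}\tau^tW_b^{1/2}\omega^{1/2}\big].
\end{align*}
The last trace is continuous, convex in $\sigma$ and concave in $\tau$, and $\mcD_b$ is compact and convex. Sion's theorem~\cite{Sion} lets us exchange the infimum over $\sigma$ with the maximum. Using $\inf_\sigma\tr[\sigma^{-t}Z]=\|Z\|_\beta$ for $Z\geq0$, and Lemma~\ref{lem:Q}(ii), we find $\tau_b\in\mcD_b$ such that
\begin{equation}\label{eq:D2}
q_{t,f}(M,\omega)=\sum_b\big\|\omega^{1/2}X_b\,\omega^{1/2}\big\|_\beta,\qquad X_b:=W_b\tau_b^t\geq0 .
\end{equation}

\noindent\underline{Step 2: the state is determined by $\sum_bX_b$.}
\vspace{0.2cm}

\noindent Write $\sum_bX_b=\lambda\nu^t$, where $\nu$ is a state. By \eqref{eq:D1}, $\lambda\leq\Lambda_t(f)$. H\"older's inequality gives $\|\omega^{1/2}X_b\omega^{1/2}\|_\beta\leq\tr[\omega^{1-t}X_b]$, and so
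\begin{equation*}
q_{t,f}(M,\omega)\leq\lambda\,\tr[\omega^{1-t}\nu^t]\leq\lambda\leq\Lambda_t(f).
\end{equation*}
The hypothesis forces $\lambda\to\Lambda_t(f)$ and, by \eqref{eq:close}, $\|\omega-\nu\|_1\to0$.

\vspace{0.2cm}
\noindent\underline{Step 3: all $X_b$ are nearly proportional to $\nu^t$.}
\vspace{0.2cm}

\noindent By \eqref{eq:rot} and H\"older's inequality,
\begin{equation*}
\Big|\,\|\omega^{1/2}X_b\omega^{1/2}\|_\beta^\beta-\|\nu^{1/2}X_b\nu^{1/2}\|_\beta^\beta\Big|\leq\big\|X_b^{1/2}(\omega-\nu)X_b^{1/2}\big\|_\beta^\beta\leq\big(\lambda\|\omega-\nu\|_1\big)^\beta\to0 .
\end{equation*}
On the support of $\nu$ we can write $X_b=\lambda\nu^{t/2}G_b\nu^{t/2}$, with $G_b\geq0$ and $\sum_bG_b=\id$. Then $\|\nu^{1/2}X_b\nu^{1/2}\|_\beta=\lambda\|G_b\|_{\beta,\nu}$, and \eqref{eq:D2} implies $\sum_b\|G_b\|_{\beta,\nu}\to1$. The numbers $\gamma_b=\tr[\nu G_b]$ sum to one, and $\|G_b\|_{\beta,\nu}\leq\gamma_b$ by Claim~\ref{claim:concave}. Hence $\gamma_b-\|G_b\|_{\beta,\nu}\to0$ for each $b$. Claim~\ref{claim:concave} and \eqref{eq:interp} now give $\|G_b-\gamma_b\id\|_{1/t,\nu}\to0$. Therefore
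\begin{equation}\label{eq:prop}
\|X_b\|_{1/t}=\lambda\|G_b\|_{1/t,\nu}=\lambda\gamma_b+o(1)=\tr[\nu^{1-t}X_b]+o(1).
\end{equation}

\noindent\underline{Step 4: the state nearly commutes with every measurement.}
\vspace{0.2cm}

\noindent The state $\eta_b=(X_b/\|X_b\|_{1/t})^{1/t}$ belongs to $\mcD_b$. As $\|X_b\|_{1/t}\geq p_B(b)2^{\min f}$ is bounded away from zero, \eqref{eq:prop} says that $\tr[\nu^{1-t}\eta_b^t]\to1$. By \eqref{eq:close} and Step 2, $\|\omega-\eta_b\|_1\to0$ for every $b$.

Let $W'_b$ be defined like $W_b$, with $f'$ in place of $f$. Apply \eqref{eq:D1} at $(t',f')$ with $\tau_b=\eta_b$, and pair it with $\omega^{1-t'}$. Inequality \eqref{eq:ando} allows us to replace $\omega^{1-t'}$ by $\eta_b^{1-t'}$ in the term labeled $b$, which gives
\begin{equation*}
\Lambda_{t'}(f')\geq\sum_b\tr\big[\omega^{1-t'}W'_b\eta_b^{t'}\big]=\sum_b\tr[W'_b\eta_b]+o(1)=\sum_b\tr[W_b'\omega]+o(1).
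\end{equation*}
The last sum is $q_{0,f'}(M,\omega)$.
\end{proof}

\subsection{Proof of the separation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For an i.i.d.~attack $(M,\omega)$, put $e_{t,f}=f_\Omega-\log q_{t,f}(M,\omega)$, so that $e_{t,f}\geq\Phi(t,f)$. From $\rho^\Omega\leq2^{-nf_\Omega}\mcM^f(\omega)^{\otimes n}$ and Lemma~\ref{lem:Q}(i),
\begin{equation}\label{eq:iid}
Q_t(A^n|B^nE)_{\rho^\Omega}\leq2^{-n\,e_{t,f}}\qquad\text{for all }t\in[0,1)\text{ and }f\in\mbR^\mcC.
\end{equation}
For $t,t'\in(0,1)$, Lemma~\ref{lem:rigid} states that along any sequence of i.i.d.~attacks,
\begin{equation}\label{eq:dichotomy}
e_{t,f}\to\Phi(t,f)\quad\text{implies}\quad\liminf e_{0,f'}\geq\Phi(t',f').
\end{equation}

(i) By Lemma~\ref{lem:vN}, $\mathsf E(\kappa)>0$. By Lemma~\ref{lem:attain}, $\mathsf E(\kappa)=\Phi(t,f)-t\kappa$ for some $f$ and some $t\leq\frac12$, and $t>0$ because $g(0)=0$. Applying \eqref{eq:PA} and \eqref{eq:iid} at $t$ and at $0$ gives $\varepsilon_n^{\mathrm{iid}}(\kappa)\leq2\cdot2^{-ne^*}$, where
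\begin{equation*}
e^*=\inf_{M,\omega}\max\{e_{t,f}-t\kappa,\ e_{0,f}\}\geq\mathsf E(\kappa).
\end{equation*}
Suppose $e^*=\mathsf E(\kappa)$. Along a minimizing sequence we then have $e_{t,f}\to\Phi(t,f)$. By \eqref{eq:dichotomy}, $\liminf e_{0,f}\geq\Phi(t,f)=\mathsf E(\kappa)+t\kappa>e^*$, which is a contradiction. Thus $\delta=e^*-\mathsf E(\kappa)$ is positive. The second statement of (i) follows from Theorem~\ref{thm:sound}.

(ii) By Lemma~\ref{lem:vN}, $g(t)>0$ for all small $t>0$. In particular $r_\alpha>0$ and $\sup_tg(t)>0$. Since $sr_\alpha\leq s\log|\mcA|$, the hypothesis holds for $\alpha$ close to 1. Choose $(t,f)$ with $0<t\leq s$ and $\Phi(t,f)=sr_\alpha$, and $(t',f')$ with $\Phi(t',f')>sr_\alpha$. Necessarily $t'>0$. Lemma~\ref{lem:Q}(iii) and \eqref{eq:iid} give $Q_s(A^n|B^nE)_{\rho^\Omega}\leq2^{-ne^*}$ for every i.i.d.~attack, where now
\begin{equation*}
e^*=\inf_{M,\omega}\max\{e_{t,f},\ e_{0,f'}\}\geq sr_\alpha .
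\end{equation*}
As in part (i), equality would contradict \eqref{eq:dichotomy}. Dividing by $p_\Omega$ and taking logarithms proves the claim with $\delta=e^*/s-r_\alpha$.
\end{proof}

\end{document}
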